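\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\cf}{\operatorname{cf}}

\begin{document}

\title[Large quasi-Lindel\"of and cellular-Lindel\"of spaces]
{First countable quasi-Lindel\"of $T_2$ spaces and cellular-Lindel\"of $T_3$ spaces
can be larger than the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A space $X$ is {\em quasi-Lindel\"of}, in symbols $wL_c(X)=\omega$, if every open family
covering a closed set $F\subset X$ has a countable subfamily $\mathcal V$ with
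$F\subset\overline{\bigcup\mathcal V}$. It is {\em cellular-Lindel\"of} if for every disjoint
family of non-empty open sets some Lindel\"of subspace meets all members of the family.
We prove the following in ZFC.

\begin{enumerate}
\item There is a first countable quasi-Lindel\"of $T_2$ space of size $\cc^+$.

\item There are arbitrarily large $T_2$ spaces $X$ with $wL_c(X)\cdot\chi(X)\le\aleph_\omega$.

\item There is a first countable zero-dimensional cellular-Lindel\"of $T_3$ space of size $\cc^+$.
\end{enumerate}

By (1) and (2), the inequality $|X|\le 2^{wL_c(X)\cdot\chi(X)}$, proved by Arhangel'skii
for $T_3$ spaces in 1979, fails for $T_2$ spaces. This settles a long-standing problem.
Result (3) answers questions of Bella and Spadaro from \cite{BS1} and \cite{BS2}.
\end{abstract}

\maketitle

This paper constructs the two spaces announced in its title. The first solves the problem,
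left open by \cite{A2} and \cite{Al}, of whether $|X|\le 2^{wL_c(X)\cdot\chi(X)}$ holds for all
$T_2$ spaces. The second answers Question 4 of \cite{BS1} and Question 2 of \cite{BS2}.
It also marks a limit to the theorem of Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS} that
first countable almost discretely Lindel\"of $T_3$ spaces have size at most $\cc=2^\omega$.

For cardinal functions, which are always infinite, we refer to \cite{J}.
The {\em weak Lindel\"of number for closed sets} $wL_c(X)$ is the least infinite $\kappa$ with the
following property: if $F\subset X$ is closed and $\mathcal U$ is a family of open subsets of $X$
covering $F$, then $F\subset\overline{\bigcup\mathcal V}$ for some
$\mathcal V\in[\mathcal U]^{\le\kappa}$. We have both $wL_c(X)\le L(X)$ and $wL_c(X)\le c(X)$.

The order type of a set $E$ of ordinals is denoted by $\tp(E)$, and $\omega^n$ and $\omega^\omega$
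are ordinal powers. For sets of ordinals, $a<b$ means that all elements of $a$ are below all
elements of $b$. ``Almost all'' means ``all but finitely many''. As usual, $\bb$ is the least size
of a family of functions from $\omega$ to $\omega$ that is unbounded under eventual domination.

Our quasi-Lindel\"of spaces are obtained by weakening the topology of spaces that carry the
following structure.

\begin{definition}\label{df:grading}
Let $\kappa$ be an infinite cardinal. A {\em $\kappa$-grading} of a $T_2$ space $W$ is a map
$\ell:W\to\omega$ such that
\begin{enumerate}[(a)]
\item $\{w\in W:\ell(w)\le n\}$ is open for each $n<\omega$;
\item for each $n<\omega$ there are $|W|$ many isolated points $w$ with $\ell(w)=n$;
\item every closed set on which $\ell$ is bounded is included in the closure of a set of size
at most $\kappa$.
\end{enumerate}
We call $\ell(w)$ the {\em level} of $w$.
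\end{definition}

The next theorem is the tool behind the first two results of the abstract. Its idea is to enlarge
the neighborhoods so that any open set containing non-isolated points of unbounded levels
becomes dense. Since the level is locally bounded, distinct points can still be separated.

\begin{theorem}\label{tm:coarse}
If the $T_2$ space $W$ has a $\kappa$-grading, then there is a coarser $T_2$ topology on $W$ such
that the resulting space $X$ satisfies $\chi(X)\le\chi(W)$ and $wL_c(X)\le\kappa$.
\end{theorem}

\begin{proof}
Let $\ell$ be a $\kappa$-grading, let $Z$ be the set of isolated points of $W$, and put
$Y=W\setminus Z$. By (b) there is an injection $z:W\times Y\times\omega\to Z$ such that
$$\ell(z(x,y,m))=\max\{\ell(y),m\}.$$
For $k<\omega$, call $O\subset W$ {\em $k$-saturated} if it obeys the following two rules for all
$x\in W$, $y\in Y$ and $m<\omega$:
\begin{enumerate}[(i)]
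\item if $x\in O$ and $\ell(y)\ge k$, then $z(x,y,m)\in O$;
\item if $y\in O$ and $m\ge k$, then $z(x,y,m)\in O$.
\end{enumerate}
A $k$-saturated set is $j$-saturated for all $j\ge k$. Hence the open subsets of $W$ that are
$k$-saturated for some $k$ are closed under finite intersections. They form a base for a coarser
topology, and we let $X$ be the resulting space.

For $V\subset W$ let $V[k]$ be the smallest $k$-saturated set including $V$. Thus
$V[k]=\bigcup_{j<\omega}V_j$, where $V_0=V$ and $V_{j+1}$ is obtained from $V_j$ by one round of
applications of (i) and (ii). Observe that
\begin{equation}\label{eq:new}
V[k]\setminus V\subset\{w\in Z:\ell(w)\ge k\}.
\end{equation}
So if $V$ is open in $W$, then $V[k]$ is open in $W$, and hence in $X$. If $\mathcal B$ is a local
base at $w$ in $W$, then $\{V[k]:V\in\mathcal B,\ k<\omega\}$ is a local base at $w$ in $X$.
Therefore $\chi(X)\le\chi(W)$.

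Next we check that $X$ is $T_2$. By (a), two distinct points have disjoint open neighborhoods
$V$ and $V'$ in $W$ such that $\ell<k$ on $V\cup V'$ for some $k$. We claim that
$V[k]\cap V'[k]=\emptyset$. By \eqref{eq:new}, these two sets have no common point of level less
than $k$. Suppose that $w\in V_j\cap V'[k]$, with $j$ as small as possible. Then $\ell(w)\ge k$, so
$w\notin V\cup V'$. Thus $j>0$, we have $w=z(x,y,m)$ for a unique triple, and $w$ entered each of
the two sets by one of the rules.

If $\ell(y)<k$, then rule (i) does not apply to this triple. So $y\in V[k]\cap V'[k]$, which we have
just excluded. If $\ell(y)\ge k$, then $y\notin V\cup V'$, and since $y\notin Z$, \eqref{eq:new}
gives $y\notin V[k]\cup V'[k]$. So rule (ii) does not apply. Hence $x\in V_{j-1}\cap V'[k]$,
contrary to the minimality of $j$.

Finally, let $F$ be closed in $X$ and let $\mathcal U$ be a family of open subsets of $X$ covering $F$.
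We distinguish two cases.

Suppose first that $\ell$ is unbounded on $F\cap Y$. For each $k<\omega$ pick $y_k\in F\cap Y$ with
$\ell(y_k)\ge k$ and $U_k\in\mathcal U$ with $y_k\in U_k$. For some $m_k$ there is an
$m_k$-saturated set that contains $y_k$ and is included in $U_k$. If $O$ is a $k$-saturated set and
$x\in O$, then the two rules give
$$z(x,y_k,m_k)\in O\cap U_k.$$
Consequently $\bigcup_{k<\omega}U_k$ is dense in $X$.

Suppose now that $\ell\le n$ on $F\cap Y$. For $k\ge n$, the set $\{w\in F:\ell(w)\le k\}$ is obtained
from $F$ by removing isolated points of $W$, so it is closed in $W$. Applying (c) to these countably
many sets, we find a set $D$ of size at most $\kappa$ whose closure in $W$, and hence in $X$,
includes $F$. Choose $\mathcal V\in[\mathcal U]^{\le\kappa}$ that covers $D\cap\bigcup\mathcal U$.
As $\bigcup\mathcal U$ is an open set including $F$, in $X$ we have
$$F\subset\overline{D\cap\textstyle\bigcup\mathcal U}\subset\overline{\textstyle\bigcup\mathcal V}.$$
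Thus $wL_c(X)\le\kappa$.
\end{proof}

We now want a first countable space of size $\cc^+$ with an $\omega$-grading. To build it in ZFC we
need two combinatorial facts. The first is the base tree theorem of Balcar, Pelant and Simon
\cite{BPS}; see also Section 6 of \cite{Bl}.

\begin{proposition}\label{pr:tree}
There is a family $\mathcal T\subset[\omega]^\omega$ which is a tree under reverse almost inclusion
and has the following properties: each member has fewer than $\bb$ predecessors, incomparable
members are almost disjoint, and every infinite subset of $\omega$ includes $\cc$ many members.
\end{proposition}

The usual formulation gives a tree of height $\mathfrak h\le\bb$, with almost disjoint levels, such
that every infinite set includes a member. To obtain $\cc$ many members, apply this to $\cc$ almost
disjoint subsets of the given set.

\begin{lemma}\label{lm:thin}
For $i<\omega$ let $B_i$ be a set of ordinals with $\tp(B_i)\ge\omega^i$. Let $\mathcal E$ be a family
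of fewer than $\bb$ sets of ordinals, each of order type less than $\omega^\omega$. Then there are
$\beta_i\in B_i$ such that, for every $E\in\mathcal E$, we have $\beta_i\notin E$ for almost all $i$.
\end{lemma}

\begin{proof}
Order the set ${}^i\omega$ of sequences of length $i$ lexicographically, and fix an order preserving
map $\varphi_i:{}^i\omega\to B_i$. Let $E\in\mathcal E$, $j\le i$ and $s\in{}^j\omega$. Call the pair
$(i,s)$ {\em $E$-thin} if
$$\tp\big(E\cap\{\varphi_i(u):s\subset u\in{}^i\omega\}\big)<\omega^{i-j}.$$
If $(i,s)$ is $E$-thin and $j<i$, then $(i,s^\frown n)$ is $E$-thin for almost all $n$, say for all
$n\ge f_E(i,s)$. Put $f_E(i,s)=0$ for all other pairs.

The functions $f_E$ have a common countable domain and $|\mathcal E|<\bb$. So there is a function $g$
that dominates each $f_E$ outside a finite set. Define $u_i\in{}^i\omega$ recursively by
$u_i(j)=g(i,u_i\restriction j)$, and let $\beta_i=\varphi_i(u_i)$.

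Fix $E\in\mathcal E$. For all large $i$, the pair $(i,\emptyset)$ is $E$-thin and
$g(i,s)\ge f_E(i,s)$ for every $s$. For such $i$, induction on $j\le i$ shows that
$(i,u_i\restriction j)$ is $E$-thin. For $j=i$ this says that $\beta_i\notin E$.
\end{proof}

In the next proof we assign distinct nodes of $\mathcal T$ to $\cc$ tasks, so that each task
interferes with fewer than $\bb$ earlier ones. This device comes from the work on almost disjoint
refinements in \cite{BV} and \cite{BDS}. Here we have to keep whole neighborhoods apart, and not just
sequences. The pattern in which large sets accumulate to ever higher levels is familiar from
de Caux's Dowker space \cite{dC}.

\begin{lemma}\label{lm:W}
There is a first countable $T_2$ space of size $\cc^+$ that has an $\omega$-grading.
\end{lemma}

\begin{proof}
By recursion on $\alpha<\cc^+$ we define pairwise disjoint sets $W_\alpha$ of size at most $\cc$.
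For each $w\in W_\alpha$ we also define a level $\ell(w)$ and a decreasing sequence of sets $V_j(w)$,
$j<\omega$, with $w\in V_j(w)\subset\bigcup_{\beta\le\alpha}W_\beta$. We write $\pi(w)=\alpha$ for
$w\in W_\alpha$, and we put $E_j(w)=\pi[V_j(w)]$. The following conditions will hold for all
$w\in W_\alpha$ and $j<\omega$.
\begin{enumerate}[(W1)]
\item If $v\in V_j(w)$, then $\ell(v)\le\ell(w)$ and $V_i(v)\subset V_j(w)$ for some $i$.
\item $E_j(w)$ is a closed set of ordinals and $\tp(E_j(w))\le\omega^{\ell(w)}+1$.
\item If $\beta<\alpha$, then $E_i(w)\subset(\beta,\alpha]$ for all large $i$.
\item If $v\in W_\alpha\setminus\{w\}$, then $V_i(v)\cap V_i(w)=\emptyset$ for all large $i$.
\end{enumerate}

Suppose that we have reached stage $\alpha$. We first put the countable set
$D_\alpha=\{\alpha\}\times\omega\times\omega$ into $W_\alpha$. For $d=(\alpha,n,i)$ we set $\ell(d)=n$
and $V_j(d)=\{d\}$. If $\cf(\alpha)\ne\omega$, then nothing else is added.

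Assume that $\cf(\alpha)=\omega$. Fix a strictly increasing sequence
$\langle\gamma_k:k<\omega\rangle$ cofinal in $\alpha$, and put $I_k=(\gamma_k,\gamma_{k+1}]$.
A {\em task at $\alpha$} is a pair $r=(A,n)$ such that $n<\omega$, the set
$A\subset\bigcup_{\beta<\alpha}W_\beta$ is countable, $\ell\le n$ on $A$, and $\pi[A]$ is a cofinal
subset of $\alpha$ of order type $\omega^\omega$. There are at most $\cc$ tasks at $\alpha$. For each
of them we shall add to $W_\alpha$ a new point $x_r$ of level $n+1$ that lies in the closure of $A$.

Let $r=(A,n)$ be a task. Every non-empty final segment of $\pi[A]$ has type $\omega^\omega$. So for
each $i$ there are infinitely many $k$ with $\tp(\pi[A]\cap I_k)\ge\omega^i$. Hence there is an
infinite set $\{k_0<k_1<\cdots\}\subset\omega$ such that
\begin{equation}\label{eq:fat}
\tp(\pi[A]\cap I_{k_i})\ge\omega^i\quad\text{for all } i<\omega.
\end{equation}
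This property passes to infinite subsets. By Proposition \ref{pr:tree} we can therefore choose, for
all tasks $r$ at $\alpha$, pairwise distinct sets $t_r\in\mathcal T$ whose increasing enumerations
satisfy \eqref{eq:fat}. We also choose pairwise almost disjoint infinite sets $a_r\subset\omega$.

The sets $V_j(x_r)$ are defined by recursion on the height of $t_r$ in $\mathcal T$.
Given $r=(A,n)$, let
$$\mathcal E=\{E_0(x_q): q\text{ is a task at }\alpha\text{ and }t_q\text{ is a predecessor of }t_r\}.$$
Then $|\mathcal E|<\bb$. By (W2), the members of $\mathcal E$ are closed and have order type less than
$\omega^\omega$. Lemma \ref{lm:thin} gives points $s_k\in A$, for $k\in t_r$, such that
$\pi(s_k)\in I_k$ and, for each $E\in\mathcal E$, we have $\pi(s_k)\notin E$ for almost all $k\in t_r$.

Whenever $\pi(s_k)\notin E$, the closedness of $E$ and (W3) yield a number $h_E(k)$ with
$E_{h_E(k)}(s_k)\cap E=\emptyset$. Using $|\mathcal E|<\bb$ again, together with (W3), we find numbers
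$m_k$ such that $E_{m_k}(s_k)\subset I_k$ for all $k\in t_r$ and
\begin{equation}\label{eq:avoid}
\text{if } E\in\mathcal E, \text{ then } E_{m_k}(s_k)\cap E=\emptyset\text{ for almost all }k\in t_r.
\end{equation}
We set $\ell(x_r)=n+1$ and
$$V_j(x_r)=\{x_r\}\cup\{(\alpha,0,i):i\in a_r\setminus j\}\cup
\bigcup\{V_{m_k}(s_k):k\in t_r\setminus j\}.$$

Conditions (W1) and (W3) for $x_r$ are immediate. The set $E_j(x_r)$ consists of $\alpha$ and of closed
subsets of the intervals $I_k$, each of type at most $\omega^n+1$. So it is closed and has type at most
$\omega^{n+1}+1$, which is (W2).

Condition (W4) is clear if one of the two points is in $D_\alpha$. So let $q\ne r$ be tasks at
$\alpha$. For large $j$, the sets $V_j(x_q)$ and $V_j(x_r)$ do not meet inside $W_\alpha$, because
$a_q\cap a_r$ is finite. They do not meet outside $W_\alpha$ either, because
$E_j(x_q)\cap E_j(x_r)=\{\alpha\}$ for large $j$. Indeed, if $t_q$ and $t_r$ are comparable, this follows
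from \eqref{eq:avoid}. If they are incomparable, then $t_q\cap t_r$ is finite, so the two sets eventually
use different intervals $I_k$. This completes the recursion.

Let $W=\bigcup_{\alpha<\cc^+}W_\alpha$. By (W1), the sets $V_j(w)$ form open neighborhood bases of a
first countable topology on $W$, and condition (a) of Definition \ref{df:grading} holds. By (W3) and (W4),
the space $W$ is $T_2$. The points of the sets $D_\alpha$ witness (b). Note also that
$W_\alpha\subset\overline{D_\alpha}$ for every $\alpha$.

To prove (c), let $F$ be closed with $\ell\le n$ on $F$. Suppose that $\pi[F]$ is uncountable. Choose a
countable $A\subset F$ with $\tp(\pi[A])=\omega^\omega$. Then $r=(A,n)$ is a task at $\sup\pi[A]$, and
$x_r\in\overline A\subset F$, although $\ell(x_r)=n+1$. This contradiction shows that $\pi[F]$ is
countable. Hence $F$ is included in the closure of the countable set
$\bigcup\{D_\alpha:\alpha\in\pi[F]\}$.
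\end{proof}

Putting the pieces together gives the main result.

\begin{theorem}\label{tm:main}
There is a first countable quasi-Lindel\"of $T_2$ space of cardinality $\cc^+$. In particular, the
inequality $|X|\le2^{wL_c(X)\cdot\chi(X)}$ fails for $T_2$ spaces.
\end{theorem}

\begin{proof}
Apply Theorem \ref{tm:coarse}, with $\kappa=\omega$, to the space of Lemma \ref{lm:W}.
\end{proof}

The inequality in question would have implied both of the classical bounds for $T_2$ spaces,
namely Arhangel'skii's $|X|\le2^{L(X)\cdot\chi(X)}$ from \cite{A1} and the bound
$|X|\le2^{c(X)\cdot\chi(X)}$ of Hajnal and Juh\'asz \cite{HJ}. Bell, Ginsburg and Woods \cite{BGW} found
arbitrarily large first countable weakly Lindel\"of $T_2$ spaces, but those are not quasi-Lindel\"of.
Arhangel'skii \cite{A2} proved the inequality for $T_3$ spaces, and Alas \cite{Al} extended it to Urysohn
spaces. The $T_2$ case is recorded as open in \cite{BS3}.

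The known positive results for $T_2$ spaces assume stronger covering properties. Examples are the
strict quasi-Lindel\"of property of \cite{A3}, its piecewise version in \cite{BS3}, and, most recently, the
Lindel\"ofness of the closures of strongly discrete sets in \cite{FM}. Theorem \ref{tm:main} shows that
some such strengthening is necessary.

A second application of Theorem \ref{tm:coarse} shows that $wL_c(X)$ and $\chi(X)$ put no bound
whatsoever on the size of a $T_2$ space. The forcing argument in part (ii) is modeled on an
observation of Silver about the problem raised in \cite{Fr}.

\begin{theorem}\label{tm:large}
\begin{enumerate}[(i)]
\item For every cardinal $\theta>\aleph_\omega$ there is a $T_2$ space $X$ with $|X|=\theta$ and
$wL_c(X)\cdot\chi(X)\le\aleph_\omega$.
\item After forcing with the collapse $\operatorname{Col}(\omega,\aleph_\omega)$, there are first
countable quasi-Lindel\"of $T_2$ spaces of all uncountable cardinalities.
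\end{enumerate}
\end{theorem}

\begin{proof}
Let $W=\{\alpha:0<\alpha<\theta,\ \cf(\alpha)<\aleph_\omega\}$. Put $\ell(\alpha)=n$ if either
$\cf(\alpha)=\aleph_n$, or $\alpha=\delta+n+1$ where $\delta$ is zero or a limit ordinal. As basic
neighborhoods of $\alpha\in W$ take the sets
$$\{\xi\in W:\beta<\xi\le\alpha\text{ and }\ell(\xi)\le\ell(\alpha)\},\qquad\beta<\alpha.$$
This defines a $T_2$ topology in which every point has character less than $\aleph_\omega$.
Conditions (a) and (b) of Definition \ref{df:grading} clearly hold.

Suppose that $A\subset W$, $|A|>\aleph_\omega$ and $\ell\le n$ on $A$. The supremum of the first
$\omega_{n+1}$ elements of $A$ is then a point of $W$ that has level $n+1$ and lies in $\overline A$.
So closed sets on which $\ell$ is bounded have size at most $\aleph_\omega$. Thus $\ell$ is an
$\aleph_\omega$-grading, and (i) follows from Theorem \ref{tm:coarse}.

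For (ii), let $G$ be generic for $\operatorname{Col}(\omega,\aleph_\omega)$. The uncountable cardinals
$\theta$ of the extension are the ground model cardinals above the ground model's $\aleph_\omega$.
Given such a $\theta$, keep the ground model $W$, $\ell$ and basic neighborhoods. In the extension
these generate a first countable $T_2$ topology that satisfies (a) and (b).

Let $F=\dot F^G\subset W$ be uncountable, with $\ell\le n$ on $F$. The filter $G$ is countable in the
extension, and $F$ is the union of the ground model sets $A_p=\{w:p\Vdash w\in\dot F\}$ for $p\in G$.
So some $A_p\subset F$ has size greater than $\aleph_\omega$ in the ground model. By the argument above,
$\overline{A_p}$ contains a point of level $n+1$, and hence $F$ is not closed. Thus $\ell$ is an
$\omega$-grading in the extension, and we may apply Theorem \ref{tm:coarse} there.
\end{proof}

We turn to another common weakening of the Lindel\"of property and the countable chain condition.
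A space is {\em almost discretely Lindel\"of} if each of its discrete subsets lies in a Lindel\"of
subspace. Picking a point from each member of a disjoint family of non-empty open sets shows that such
a space is cellular-Lindel\"of. Bella and Spadaro introduced the latter property in \cite{BS1}, and asked
whether it bounds the size of a first countable space by $\cc$. This time the counterexample is regular.

We shall use Todorcevic's function $\rho=\rho_2$, which counts the steps of a walk. Let
$C_{\beta+1}=\{\beta\}$, and for each limit ordinal $0<\beta<\cc^+$ fix a closed unbounded set
$C_\beta\subset\beta$ of order type at most $\cc$. We may arrange that every countable subset of
$\cc^+$ is included in some $C_\beta$. Indeed, there are only $\cc^+$ such sets $A$. We can assign to them
distinct ordinals $\beta_A>\sup A$ of countable cofinality, and let $C_{\beta_A}$ be the union of the closure
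of $A$ and an increasing $\omega$-sequence cofinal in $\beta_A$. Define $\rho(\alpha,\alpha)=0$ and
$$\rho(\alpha,\beta)=\rho\big(\alpha,\min(C_\beta\setminus\alpha)\big)+1
\quad\text{for }\alpha<\beta<\cc^+.$$
In particular, $\rho(\alpha,\delta+n)\ge n$ whenever $\alpha<\delta$. The next lemma is due to
Todorcevic, see \cite[Section 6.3]{T}. We include its short proof.

\begin{lemma}\label{lm:rho}
If $\mathcal A$ is a family of $\cc^+$ pairwise disjoint non-empty finite subsets of $\cc^+$ and
$n<\omega$, then there are $a<b$ in $\mathcal A$ such that $\rho(\alpha,\beta)\ge n$ for all
$\alpha\in a$ and $\beta\in b$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all families at once. The case $n=0$ is clear. Assume the statement for
$n$, and let $\mathcal A$ be given.

Call a limit ordinal $\eta>0$ {\em good} if there is $a_\eta\in\mathcal A$ with $\eta<\min a_\eta$ and
$\eta\notin C_\beta$ for all $\beta\in a_\eta$. The limit ordinals that are not good form a bounded set.
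Otherwise we could take $a\in\mathcal A$ above the first $\cc\cdot\omega$ of them (ordinal product), and
these would be covered by the finitely many sets $C_\beta$, $\beta\in a$. This is impossible, as a finite
union of sets of type at most $\cc$ has type less than $\cc\cdot\omega$.

If $\eta$ is good and $\beta\in a_\eta$, then $C_\beta\cap\eta$ is bounded in $\eta$. By Fodor's lemma
there are an ordinal $\varepsilon$ and an unbounded set $\Gamma$ of good ordinals above $\varepsilon$ such
that $C_\beta\cap\eta\subset\varepsilon$ for all $\eta\in\Gamma$ and $\beta\in a_\eta$. We may assume that
$\max a_\zeta<\eta$ whenever $\zeta<\eta$ are in $\Gamma$. Then the sets
$$b_\eta=a_\eta\cup\{\min(C_\beta\setminus\eta):\beta\in a_\eta\},\qquad\eta\in\Gamma,$$
are pairwise disjoint. The induction hypothesis gives $\zeta<\eta$ in $\Gamma$ with $\rho\ge n$ on
$b_\zeta\times b_\eta$. For $\alpha\in a_\zeta$ and $\beta\in a_\eta$ we have $\varepsilon<\alpha<\eta$.
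Hence $\min(C_\beta\setminus\alpha)=\min(C_\beta\setminus\eta)\in b_\eta$, and so
$\rho(\alpha,\beta)\ge n+1$.
\end{proof}

\begin{theorem}\label{tm:cell}
There is a first countable zero-dimensional $T_3$ space $X$ of cardinality $\cc^+$ such that for every
disjoint family of non-empty open sets some $\sigma$-compact subspace of $X$ meets all members of the
family. In particular, $X$ is cellular-Lindel\"of. Moreover, $X$ is not weakly Lindel\"of.
\end{theorem}

\begin{proof}
Let $P\subset[0,1]$ be the ternary Cantor set and put $T=P\cup\{-3^{-n}:n<\omega\}$. Let $H$ consist of
$\emptyset$ and of all finite subsets of $T$ that contain $0$. We equip $H$ with the Hausdorff metric $d$,
declaring the distance of $\emptyset$ from every other member to be $3$. As $T$ is compact and
zero-dimensional, $H$ is zero-dimensional, and each $H_m=\{G\in H:|G|\le m\}$ is compact. Also,
$\{G\in H:t\in G\}$ is closed for every $t\in T$.

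For all $\alpha<\beta<\cc^+$, writing $r=\rho(\alpha,\beta)$, choose
$$e(\alpha,\beta)=-3^{-r}\qquad\text{and}\qquad e(\beta,\alpha)\in P\cap(3^{-r-1},3^{-r}].$$
Each set $P\cap(3^{-r-1},3^{-r}]$ has size $\cc$, so we can do this in such a way that $e(\beta,\cdot)$
is one-to-one on $\beta$ for every $\beta<\cc^+$.

For $x\in H^{\cc^+}$ let $S(x)=\{\alpha:x(\alpha)\ne\emptyset\}$. Our space $X$ is the subspace of the
product $H^{\cc^+}$ formed by those $x$ for which $S(x)$ is finite and non-empty, and
\begin{enumerate}[(A)]
\item $e(\alpha,\beta)\in x(\alpha)$ for all distinct $\alpha,\beta\in S(x)$;
\item $x(\max S(x))\subset P$.
\end{enumerate}
Clearly $X$ is zero-dimensional and $T_3$. For each $\beta<\cc^+$ it contains the point $p_\beta$ with
$S(p_\beta)=\{\beta\}$ and $p_\beta(\beta)=\{0\}$. It follows that $|X|=\cc^+$.

For $x\in X$ and $\delta=\max S(x)$, put
$$F(x)=\{\delta\}\cup\{\beta<\delta:e(\delta,\beta)\in x(\delta)\}.$$
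This set is finite because $e(\delta,\cdot)$ is one-to-one on $\delta$, and it includes $S(x)$ by (A).
For $n<\omega$ let
$$U_n(x)=\{y\in X:d(x(\alpha),y(\alpha))<3^{-n}\text{ for all }\alpha\in F(x)\}.$$

\medskip
\noindent{\bf Claim 1.} {\em The sets $U_n(x)$ form a local base at $x$.}
\smallskip

These sets are open and decreasing, and they control the coordinates in $F(x)$. So it suffices to show
that if $\beta\notin F(x)$ and $n$ is large, then $y(\beta)=\emptyset$ for all $y\in U_n(x)$. We have
$e(\delta,\beta)\notin x(\delta)$. For $\beta<\delta$ this holds by the definition of $F(x)$, and for
$\beta>\delta$ it holds by (B), since $e(\delta,\beta)$ is negative. So for large $n$ every $y\in U_n(x)$
satisfies $y(\delta)\ne\emptyset$ and $e(\delta,\beta)\notin y(\delta)$. Then (A) gives
$y(\beta)=\emptyset$.

\medskip
\noindent{\bf Claim 2.} {\em Each set $X_\beta=\{x\in X:\max S(x)=\beta\}$ is $\sigma$-compact.}
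\smallskip

It is enough to see that, for each $m$, the set
$$\{x\in X_\beta\cap(H_m)^{\cc^+}:|S(x)|\le m\}$$
is closed in the compact space $(H_m)^{\cc^+}$. Since $\emptyset$ is isolated in $H$, the conditions
$|S(x)|\le m$ and $\max S(x)=\beta$ are closed. The condition $x(\beta)\subset P$ is closed as well.
Finally, (A) says that for all $\alpha\ne\gamma$ we have $x(\alpha)=\emptyset$ or $x(\gamma)=\emptyset$
or $e(\alpha,\gamma)\in x(\alpha)$. This too is a closed condition.

\medskip
\noindent{\bf Claim 3.} {\em Let $x,x'\in X$ satisfy $F(x)=R\cup a$ and $F(x')=R\cup b$, where $R<a<b$ and
$a,b\ne\emptyset$. Assume that $x\restriction R=x'\restriction R$ and that $\rho>n$ on $a\times b$.
Then $U_n(x)\cap U_n(x')\cap X_{\max b}\ne\emptyset$.}
\smallskip

Put $a_0=a\cap S(x)$ and $b_0=b\cap S(x')$, and define
$$y(\alpha)=\begin{cases}
x(\alpha)&\text{if }\alpha\in R,\\
x(\alpha)\cup\{e(\alpha,\beta):\beta\in b_0\}&\text{if }\alpha\in a_0,\\
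x'(\alpha)\cup\{e(\alpha,\beta):\beta\in a_0\}&\text{if }\alpha\in b_0,\\
\emptyset&\text{otherwise.}
\end{cases}$$
Then $S(y)=S(x)\cup S(x')$ and $\max S(y)=\max b$. A pair of elements of $S(y)$ either lies in $S(x)$, or
lies in $S(x')$, or has one element in $a_0$ and the other in $b_0$. In each case (A) holds for it.
Condition (B) holds because the numbers added to $x'(\max b)$ belong to $P$. So $y\in X_{\max b}$.

All added numbers have absolute value at most $3^{-n-1}$, and the sets to which they are added contain
$0$. Moreover, $y(\alpha)=\emptyset$ for $\alpha\in(a\setminus a_0)\cup(b\setminus b_0)$. Hence
$y\in U_n(x)\cap U_n(x')$.

\medskip
\noindent{\bf Claim 4.} {\em $c(X)\le\cc$.}
\smallskip

Otherwise, by Claim 1, there are $n<\omega$ and points $x_\xi$, $\xi<\cc^+$, such that the sets $U_n(x_\xi)$
are pairwise disjoint. We may assume that the sets $F(x_\xi)$ form a $\Delta$-system with root $R$. As
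$|H|=\cc$, we may also assume that $x_\xi\restriction R$ does not depend on $\xi$. After discarding at most
$\cc$ of the points, each $F(x_\xi)\setminus R$ is non-empty and lies above $R$. By Lemma \ref{lm:rho},
two of the remaining points satisfy the assumptions of Claim 3. This is a contradiction.

\medskip
Now let $\mathcal U$ be a disjoint family of non-empty open sets, and pick $x_U\in U$ for each
$U\in\mathcal U$. By Claim 4 there is $\delta<\cc^+$ with $F(x_U)\subset\delta$ for all $U\in\mathcal U$.
The set
$$L=\bigcup_{n<\omega}X_{\delta+n+1}$$
is $\sigma$-compact by Claim 2. Given $U\in\mathcal U$, choose $n$ with $U_n(x_U)\subset U$ and put
$\beta=\delta+n+1$. Then $F(p_\beta)=\{\beta\}$, and $\rho(\alpha,\beta)>n$ for all $\alpha<\delta$.
So Claim 3 applies to $x_U$ and $p_\beta$ with $R=\emptyset$, and shows that $U$ meets $X_\beta\subset L$.

It remains to see that $X$ is not weakly Lindel\"of. The open sets $O_\alpha=\{x\in X:\alpha\in S(x)\}$
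cover $X$. Given a countable $A\subset\cc^+$, choose $\beta$ with $A\subset C_\beta$. For $\alpha\in A$ we
have $\rho(\alpha,\beta)=1$, and hence $e(\beta,\alpha)>3^{-2}$. By (A), the set $U_2(p_\beta)$ is disjoint
from $O_\alpha$. So $\bigcup_{\alpha\in A}O_\alpha$ is not dense.
\end{proof}

Bella and Spadaro showed in \cite{BS1} that first countable cellular-Lindel\"of $T_2$ spaces have size at
most $2^{\cc}$. If $2^{\cc}=\cc^+$, then our space attains this bound. In \cite{BS2} they obtained the bound
$\cc$ for monotonically normal spaces and, under $2^{<\cc}=\cc$, for normal spaces. The last statement of
Theorem \ref{tm:cell} supplies the example asked for in their Question 4.

The bound $\cc$ also holds for first countable $T_3$ spaces if the subspaces meeting the disjoint families
are required to be compact, by Tkachuk and Wilson \cite{TW}. It holds for first countable $T_2$ spaces if
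these subspaces are required to be closed and Lindel\"of, by Fernandes and Messias \cite{FM}. Theorem
\ref{tm:cell} shows that ``compact'' cannot be replaced by ``$\sigma$-compact'' in the first result, and that
``closed'' cannot be omitted from the second.

It is asked in \cite{JSS} whether the theorem on almost discretely Lindel\"of spaces proved there extends
to $T_2$ spaces. We do not settle that question. The spaces of Theorems \ref{tm:main} and \ref{tm:cell}
have discrete subsets of size $\cc^+$, so they are not almost discretely Lindel\"of.

By Theorem \ref{tm:large}(ii), ZFC proves no bound on the size of first countable quasi-Lindel\"of $T_2$
spaces. Our ZFC construction stops at $\cc^+$ because it can handle only $\cc$ tasks at each ordinal.
This suggests the following question.

\begin{problem}
Does ZFC prove that there are arbitrarily large first countable quasi-Lindel\"of $T_2$ spaces?
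\end{problem}

\end{document}
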